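\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\Fix}{\operatorname{Fix}}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{\medskipamount}{-\fontdimen2\font}%
  {\normalfont\bfseries}}
\makeatother

\begin{document}

\title[Large type is an isomorphism invariant]{A short proof that large type is an isomorphism invariant of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Vaskou proved that an Artin group isomorphic to a large-type Artin group is itself of large type. We give a short proof that needs no classification of centralisers, of abelian subgroups or of dihedral subgroups. These are replaced by a parity argument along one line of the Deligne complex, which comes down to a computation in $\mathrm{SL}_2(\Z)$.
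\end{abstract}

\maketitle

\section{Introduction}

An Artin group is specified by a finite simplicial graph whose edges carry integer labels $m\geq 2$, and it is of \textbf{large type} when no label equals $2$. Different graphs can define isomorphic groups, so it is not clear from the definition that this condition says anything about the abstract group. For Coxeter groups the analogous condition does depend on the graph: an edge labelled $6$ and a triangle labelled $(2,2,3)$ define the same group of order $12$. Martin and Vaskou showed that this cannot happen for Artin groups.

\begin{thmA}[{\cite[Theorem A]{MV}}]
Let $A_\Gamma$ and $A_\Lambda$ be isomorphic Artin groups. If $A_\Gamma$ is of large type, then so is $A_\Lambda$.
\end{thmA}

This is the step that turns Vaskou's solution of the Isomorphism Problem among large-type Artin groups \cite{V} into a description of all Artin groups isomorphic to one of them \cite[Corollary B]{MV}. Other features of the graph have since been shown to be invariants, such as the presence of a separating vertex \cite{JMS} and the girth \cite{Sar}.

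To our knowledge, the proof in \cite{MV} is the only one in the literature, and it draws on a large body of earlier work. It uses Vaskou's analysis of the minsets of hyperbolic elements and his classification of the dihedral Artin subgroups of two-dimensional Artin groups \cite{V}. It also uses the classification of $\Z^2$-subgroups and the computation of centralisers of standard generators by Martin and Przytycki \cite{MP-Ab, MP-Acyl}, and a ping-pong theorem of Martin \cite{Mar}.

The proof given here uses none of these results. Apart from general facts on CAT(0) spaces and groups acting on trees, it has three classical inputs: van der Lek's theorem on standard parabolic subgroups, the Appel--Schupp lemma, and the simple connectivity of the Deligne complex. All the geometry takes place in the large-type group, and we never need to know that $A_\Lambda$ is two-dimensional.

The simplification comes from a trivial property of a standard generator of $A_\Lambda$: some homomorphism to $\Z$ sends it to $1$. We call such elements \emph{primitive}. The difficult elements of $A_\Gamma$ are those that act hyperbolically on the Deligne complex and still have a large centraliser. Instead of finding them, we show that every homomorphism to $\Z$ takes an even value on them, so they are not primitive. It follows that a primitive element with a large centraliser is conjugate to a standard generator of $A_\Gamma$ or to its inverse (Proposition~\ref{prop:key}). This rules out an edge of $\Lambda$ labelled $2$ unless it has an endpoint of valence~$1$, and that case is settled by an HNN splitting.

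Several ideas are borrowed. Recognising generators by the size of their centralisers goes back to Crisp \cite{Cri}, and the study of centralisers through branching in transverse trees is taken from Vaskou \cite{V}. From \cite{MV} we keep the division into cases according to valence, the use of two commuting elements with large centralisers, and the homomorphism that kills every generator except a leaf. What is new is the use of primitivity together with the parity argument (Lemma~\ref{lem:branched}), and the treatment of all leaves at once (Corollary~\ref{cor:leaf}).

Section~\ref{sec:background} sets up the tools, Section~\ref{sec:key} proves Proposition~\ref{prop:key}, and Section~\ref{sec:proof} deduces Theorem~A.

\section{Background on Artin groups and their Deligne complexes}\label{sec:background}

This section fixes notation and states the results we quote. It also includes proofs of two standard lemmas.

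\paragraph{Artin groups.}
A \textbf{presentation graph} $\Gamma$ is a finite simplicial graph with an integer $m_{st}\geq 2$ attached to each edge $\{s,t\}$. The \textbf{Artin group} $A_\Gamma$ is generated by the vertices of $\Gamma$, its \textbf{standard generators}, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having $m_{st}$ letters. The \textbf{height} is the homomorphism $h_\Gamma\colon A_\Gamma\to\Z$ that sends every standard generator to $1$. For an edge $\{s,t\}$ we write $A_{st}=\langle s,t\rangle$.

\begin{thm}[van der Lek \cite{vdL}]\label{thm:vdL}
For every set $U$ of vertices of $\Gamma$, the subgroup $\langle U\rangle$ is canonically isomorphic to the Artin group of the subgraph induced by $U$. For any two such sets, $\langle U\rangle\cap\langle U'\rangle=\langle U\cap U'\rangle$.
\end{thm}

\begin{thm}[Appel--Schupp {\cite[Lemma 6]{AS}}]\label{thm:AS}
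If a non-empty product of non-zero powers of $s$ and $t$, taken alternately, is trivial in $A_{st}$, then it has at least $2m_{st}$ factors.
\end{thm}

The next notions depend only on the abstract group.

\begin{defin}
A group is \textbf{small} if it is virtually $\Z^k$ for some $k\leq 2$. An element $x$ of a group $G$ is \textbf{singular} if its centraliser $C(x)$ is not small, and \textbf{primitive} if some homomorphism $G\to\Z$ sends $x$ to $1$.
\end{defin}

Subgroups of small groups are small, and so is every extension of a cyclic group by a cyclic group. Standard generators are primitive, while proper powers are not.

\paragraph{Dihedral Artin groups.}
For an edge with label $m=m_{st}\geq 3$, put $z_{st}=(st)^{m}$ if $m$ is odd and $z_{st}=(st)^{m/2}$ if $m$ is even. In both cases $z_{st}$ is a proper power, of height at least $4$. The following facts are well known; see for instance \cite[Section 2]{Cri}.

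\begin{lem}\label{lem:dihedral}
Suppose that $m_{st}\geq 3$. Then $z=z_{st}$ is central in $A_{st}$, and:
\begin{enumerate}
\item $A_{st}$ is not small;
\item if $x\in A_{st}\setminus\langle z\rangle$, then the centraliser of $x$ in $A_{st}$ is $\langle z,c\rangle$ for some $c$, and in particular is small;
\item if $x$ is conjugate in $A_{st}$ to $s^{\pm1}$ or $t^{\pm1}$, then its centraliser in $A_{st}$ is $\langle x\rangle\times\langle z\rangle\cong\Z^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u=st$ and $m=m_{st}$. If $m=2k$, then $A_{st}=\langle u,s\mid u^ks=su^k\rangle$. Thus $z=u^k$ is central, the quotient $Q=A_{st}/\langle z\rangle$ is $\Z_k*\Z$, and $s$ generates the second factor. If $m=2k+1$, put $w=u^ks$. Then $A_{st}=\langle u,w\mid u^m=w^2\rangle$. Thus $z=u^m$ is central, $Q=\Z_m*\Z_2$, and $s=u^{-k}w$ is a product of one non-trivial element from each factor.

In both cases $Q$ contains a non-abelian free group, which gives (1). In a free product of cyclic groups, non-trivial elements have cyclic centralisers \cite[Section 4.1]{MKS}, which gives (2). Finally, the image of $s$ in $Q$ has infinite order and is not a proper power, so it generates its own centraliser. This gives (3) for $s$, and the same holds for $t$ because $z_{st}=z_{ts}$.
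\end{proof}

\paragraph{The Deligne complex.}
Let $A_\Gamma$ be of large type. Its \textbf{Deligne complex} $D_\Gamma$ has vertices of three types: the elements $g\in A_\Gamma$ (type $0$), the cosets $g\langle s\rangle$ for $s$ a vertex of $\Gamma$ (type $1$), and the cosets $gA_{st}$ for $\{s,t\}$ an edge of $\Gamma$ (type $2$). Edges join $g$ to $g\langle s\rangle$, and $g\langle s\rangle$ to $gA_{st}$. For every $g\in A_\Gamma$ and every edge $\{s,t\}$ there is a quadrilateral with vertices $g$, $g\langle s\rangle$, $gA_{st}$, $g\langle t\rangle$. This complex is simply connected \cite{CD}; see also \cite[Section 1]{Cri}.

The group $A_\Gamma$ acts by left multiplication, preserving types. Stabilisers of points are as follows.
\begin{itemize}
\item The vertex $gA_{st}$ has stabiliser $gA_{st}g^{-1}$.
\item The vertex $g\langle s\rangle$, and the interior points of the edges from it to vertices of type $2$, have stabiliser $g\langle s\rangle g^{-1}$.
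\item All other points have trivial stabiliser.
\end{itemize}

We make each quadrilateral a Euclidean \textbf{kite}, with angle $2\pi/3$ at its vertex of type $0$, angles $\pi/2$ at its vertices of type $1$, and angle $\pi/3$ at its vertex of type~$2$. Edges containing a vertex of type $0$ have length $1$, and the others have length $\sqrt3$. This is the Moussong metric of \cite{CD}, with every label treated as if it were $3$. The links of vertices are the following metric graphs.
\begin{itemize}
\item The link of $g$ is $\Gamma$, with edges of length $2\pi/3$.
\item The link of $g\langle s\rangle$ is the complete bipartite graph between its neighbours of type $0$ and its neighbours of type $2$, with edges of length $\pi/2$.
\item The link of $gA_{st}$ has one edge of length $\pi/3$ for each $p\in gA_{st}$, joining $p\langle s\rangle$ to $p\langle t\rangle$. This edge corresponds to the kite whose vertex of type $0$ is $p$. By Theorem~\ref{thm:AS}, every cycle has at least $2m_{st}\geq 6$ edges.
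\end{itemize}
All cycles in links have length at least $2\pi$, so $D_\Gamma$ is a complete CAT(0) space \cite[I.7.50, II.5.4, II.5.6]{BH}. Orbits are discrete: a small ball around a point lies in the union of the cells containing that point, and an orbit meets each cell at most once.

\paragraph{Transverse trees.}
Since $D_\Gamma$ has finitely many shapes of cells, every $x\in A_\Gamma$ is either \textbf{elliptic}, with a non-empty closed convex fixed set $\Fix(x)$, or \textbf{hyperbolic} \cite{Bri}. If $x$ is hyperbolic, the union $\Min(x)$ of its axes is convex and splits isometrically as $Y_x\times\R$, the axes being the lines $\{y\}\times\R$. The centraliser $C(x)$ preserves $\Min(x)$, and each of its elements acts as the product of an isometry of $Y_x$ and a translation of $\R$ \cite[II.6.8]{BH}. The next lemma is also found in \cite{V}.

\begin{lem}\label{lem:tree}
If $x$ is hyperbolic, then $Y_x$ is a real tree. If $y$ is a branch point of $Y_x$, then the axis $\{y\}\times\R$ is a union of edges of $D_\Gamma$.
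\end{lem}

\begin{proof}
Let $y\in Y_x$ and $L=\{y\}\times\R$. If $L$ meets the interior of a kite, choose $p=(y,r)\in L$ in that interior. Otherwise $L$ is a union of edges, and we choose $p=(y,r)$ in the interior of one of them. A small ball around $p$ consists of a segment of $L$ with Euclidean half-discs attached along it, and there are exactly two half-discs in the first case.

Each half-disc contains exactly one direction at $p$ orthogonal to $L$, and two such directions make an angle $\pi$. Geodesics of $Y_x\times\{r\}$ starting at $p$ are orthogonal to $L$. So two geodesics of $Y_x$ starting at $y$ either share an initial segment or together form a geodesic. As this holds for all $y$, geodesic triangles in $Y_x$ are tripods, and $Y_x$ is a real tree. If $y$ is a branch point, there are at least three half-discs, which excludes the first case.
\end{proof}

\section{Recognising standard generators in large-type Artin groups}\label{sec:key}

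Throughout this section, $A_\Gamma$ is of large type. We prove the following criterion.

\begin{prop}\label{prop:key}
An element of $A_\Gamma$ that is both primitive and singular is conjugate to a standard generator or to the inverse of one.
\end{prop}

\begin{rem}
Without primitivity there are other singular elements, besides conjugates of powers of generators. The elements $z_{st}$ are examples. So is the hyperbolic element $(rst)^2$ when $r,s,t$ span a triangle labelled $(3,3,3)$ \cite{V}. We will not need to know whether there are more.
\end{rem}

We begin with a computation in the three-strand braid group. It is a counterpart of the study of relations with $2m_{st}$ syllables in \cite[Section 3]{MP-Ab}, but we prove it directly.

\begin{lem}\label{lem:braid}
Suppose that $m_{st}=3$, and that an element $g\in A_{st}$ can be written as
\[ g=s^k\,t^j\,s^l\,t^n, \qquad j,l\neq 0, \]
for three distinct triples $(k,j,l)$. Then $j=l=\pm1$ in each such expression.
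\end{lem}

\begin{proof}
The assignment $s\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $t\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$ respects the relation $sts=tst$, and it sends $g$ to
\[ \begin{pmatrix} * & l+kq\\ -(j+nq) & q\end{pmatrix}, \qquad\text{where } q=1-jl. \]
So $g$ determines the integers $jl$, $l+kq$ and $j+nq$, as well as its height $k+j+l+n$. Since
\[ (k+j+l+n)-(l+kq)-(j+nq)=jl\,(k+n) \]
and $jl\neq0$, it also determines $k+n$, and hence $j+l$. Given their sum and product, there are at most two possibilities for the ordered pair $(j,l)$. If $q\neq 0$, then $k$ is determined by $l$ and $l+kq$, so there are at most two triples. Hence $q=0$, that is, $jl=1$.
\end{proof}

\begin{lem}\label{lem:branched}
Let $x\in A_\Gamma$ be hyperbolic, and suppose that $Y_x$ has a branch point. Then $f(x)$ is even for every homomorphism $f\colon A_\Gamma\to\Z$. In particular, $x$ is not primitive.
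\end{lem}

\begin{proof}
Let $y$ be a branch point. By Lemma~\ref{lem:tree}, the axis $L=\{y\}\times\R$ is a union of edges. Three segments of $Y_x$ leaving $y$ in different directions give three $x$-invariant flat strips $S_1,S_2,S_3$ bounded by $L$.

Let $v$ be a vertex of $L$. The directions at $v$ pointing into $S_i$ form a geodesic path $\gamma_i$ of length $\pi$ in the link of $v$, joining the two vertices of the link given by $L$. The three paths are distinct, because their midpoints are. Since $\pi$ is not a multiple of $2\pi/3$, the vertex $v$ is not of type $0$. So the vertices of $L$ are alternately of type $1$ and of type $2$.

Along the interior of an edge $e$ of $L$, the strip $S_1$ leaves $L$ through a single kite $K(e)$. Let $g(e)\in A_\Gamma$ be the vertex of type $0$ of that kite. As $S_1$ is $x$-invariant, we have
\[ g(xe)=x\,g(e). \]
It is therefore enough to show that $f(g(e))\equiv f(g(e')) \pmod 2$ whenever $e$ and $e'$ are consecutive edges of $L$. Let $v$ be their common vertex. The first and last edges of the path $\gamma_1$ in the link of $v$ correspond to $K(e)$ and $K(e')$.

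\smallskip
\noindent\underline{Case 1}: $v$ has type $1$. Then $\gamma_1$ has two edges, and its endpoints correspond to neighbours of $v$ of type $2$. Its midpoint corresponds to a neighbour of type $0$ that lies in both kites. Hence $g(e)=g(e')$.

\smallskip
\noindent\underline{Case 2}: $v$ has type $2$, say $v=pA_{st}$. Then each $\gamma_i$ has three edges. The union of two of these paths contains a cycle with at most six edges, so $m_{st}=3$. After changing the representative $p$, and exchanging $s$ and $t$ if necessary, the paths run from $p\langle s\rangle$ to $pg\langle t\rangle$ for some $g\in A_{st}$. The edges of each path are then of the form
\[ ps^k,\qquad ps^kt^j,\qquad ps^kt^js^l, \]
with $j,l\neq0$ and $g\in s^kt^js^l\langle t\rangle$. The three paths give three distinct triples $(k,j,l)$, so Lemma~\ref{lem:braid} shows that $g(e')=g(e)\,t^js^j$ with $j=\pm1$. The relation $sts=tst$ forces $f(s)=f(t)$. Hence $f(g(e'))=f(g(e))\pm 2f(s)$.
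\end{proof}

\begin{lem}\label{lem:unbranched}
Let $x\in A_\Gamma$ be hyperbolic, and suppose that $Y_x$ has no branch point. Then $x$ is not singular.
\end{lem}

\begin{proof}
The real tree $Y_x$ is isometric to an interval of $\R$, so $\Min(x)$ is isometric to a convex subset of the Euclidean plane. A subgroup $H$ of index at most $2$ in $C(x)$ acts on it by translations. These form a discrete group, because orbits are discrete.

If $Y_x$ is a point, this group of translations is cyclic. The kernel of the action fixes a line pointwise, hence fixes a point that is not a vertex of type $2$, and so is cyclic as well. If $Y_x$ is not a point, then $\Min(x)$ meets the interior of a kite. The kernel is then trivial, and $H$ is a discrete subgroup of $\R^2$. In both cases $C(x)$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $x$ be primitive and singular. By Lemmas~\ref{lem:branched} and~\ref{lem:unbranched}, it is elliptic. Suppose that it fixes only vertices of type $2$. Being convex, $\Fix(x)$ is then a single vertex, which is fixed by $C(x)$. After a conjugation we thus have $C(x)\subseteq A_{st}$ for some edge $\{s,t\}$. Since $x$ is primitive, $x\notin\langle z_{st}\rangle$. So $C(x)$ is small by Lemma~\ref{lem:dihedral}(2), a contradiction.

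Therefore $x$ fixes a point that is not a vertex of type $2$, and so is conjugate to $s^k$ for some standard generator $s$. Primitivity gives $k=\pm1$.
\end{proof}

\section{Ruling out edges labelled 2}\label{sec:proof}

We now let $\Lambda$ be an arbitrary presentation graph with an edge $\{a,b\}$ labelled $2$, and show that $A_\Lambda$ is not isomorphic to a large-type Artin group. By Theorem~\ref{thm:vdL}, we have $\langle a,b\rangle\cong\Z^2$. The argument depends on the valences of $a$ and $b$.

\paragraph{The case where both endpoints have valence at least 2.}
The first lemma holds in every Artin group.

\begin{lem}\label{lem:valence}
A vertex $s$ of valence at least $2$ in a presentation graph is a singular element of the associated Artin group.
\end{lem}

\begin{proof}
For each neighbour $t$ of $s$, the group $C(s)\cap A_{st}$ is isomorphic to $\Z^2$. This is clear if $m_{st}=2$, and is Lemma~\ref{lem:dihedral}(3) otherwise. By Theorem~\ref{thm:vdL}, the groups given by two distinct neighbours intersect in $\langle s\rangle$. But in a small group, any two subgroups isomorphic to $\Z^2$ have finite index, so their intersection is not cyclic.
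\end{proof}

The second lemma is known (compare \cite[Lemma 2.8]{HMS} and \cite[Section 4]{MV}), and has a short direct proof.

\begin{lem}\label{lem:commute}
Let $A_\Gamma$ be of large type, and let $x,y\in A_\Gamma$ each be conjugate to a standard generator or to the inverse of one. If $x$ and $y$ commute, then $y=x^{\pm1}$.
\end{lem}

\begin{proof}
Both elements have height $\pm1$ and fix a vertex of type $1$. Since $y$ preserves $\Fix(x)$, projecting a point of $\Fix(y)$ onto $\Fix(x)$ gives a point $v$ fixed by both. If $v$ is not a vertex of type $2$, then $x$ and $y$ lie in a common cyclic group, and their heights give $y=x^{\pm1}$.

Otherwise, after a conjugation, $v$ is the vertex $A_{st}$ for some edge $\{s,t\}$. The element $x$ fixes the geodesic from $v$ to a vertex of type $1$. By the description of stabilisers, this geodesic starts along an edge at $v$, so $x$ is conjugate in $A_{st}$ to a power of $s$ or $t$. The exponent is $\pm1$, by considering heights. The same holds for $y$.

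Write $z=z_{st}$. By Lemma~\ref{lem:dihedral}(3), we have $y\in\langle x\rangle\times\langle z\rangle$ and $x\in\langle y\rangle\times\langle z\rangle$. Hence $y=x^{\pm1}z^n$ for some $n$. Taking heights gives $|n|\,h_\Gamma(z)\leq 2$, and $h_\Gamma(z)\geq4$, so $n=0$.
\end{proof}

\begin{cor}\label{cor:inner}
If $a$ and $b$ both have valence at least $2$ in $\Lambda$, then $A_\Lambda$ is not isomorphic to a large-type Artin group.
\end{cor}

\begin{proof}
Suppose that $A_\Lambda$ is identified with a large-type Artin group $A_\Gamma$. The elements $a$ and $b$ are primitive, and they are singular by Lemma~\ref{lem:valence}. By Proposition~\ref{prop:key}, each is conjugate to a standard generator of $A_\Gamma$ or to the inverse of one. Lemma~\ref{lem:commute} gives $b=a^{\pm1}$, which contradicts $\langle a,b\rangle\cong\Z^2$.
\end{proof}

\paragraph{The case where an endpoint has valence 1.}
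Suppose that $b$ has valence $1$ in $\Lambda$. The only defining relation that involves $b$ is then $ab=ba$. So there is a homomorphism $f\colon A_\Lambda\to\Z$ sending $b$ to $1$ and all other vertices of $\Lambda$ to $0$.

\begin{lem}\label{lem:leaf}
The homomorphism $f$ vanishes on every singular element of $A_\Lambda$.
\end{lem}

\begin{proof}
The group $A_\Lambda$ is an HNN extension of $A_{\Lambda-\{b\}}$ over $\langle a\rangle$, with stable letter $b$, and $f$ vanishes on the vertex stabilisers of the Bass--Serre tree. An element $x$ with $f(x)\neq0$ therefore acts hyperbolically on this tree. Its centraliser acts by translations on its axis. The image of this action is cyclic, and so is the kernel, which lies in an edge stabiliser. Hence $C(x)$ is small.
\end{proof}

\begin{cor}\label{cor:leaf}
If $b$ has valence $1$ in $\Lambda$, then $A_\Lambda$ is not isomorphic to a large-type Artin group.
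\end{cor}

\begin{proof}
Suppose that $A_\Lambda$ is identified with a large-type Artin group $A_\Gamma$. For every edge $\{s,t\}$ of $\Gamma$, the element $z_{st}$ is singular by Lemma~\ref{lem:dihedral}(1), so Lemma~\ref{lem:leaf} gives $f(s)+f(t)=0$. By Lemmas~\ref{lem:valence} and~\ref{lem:leaf}, we also have $f(s)=0$ whenever $s$ has valence at least $2$ in $\Gamma$. It follows that $f$ vanishes on every connected component of $\Gamma$ with at least three vertices.

The group $A_\Gamma$ is the free product of the Artin groups of the components of $\Gamma$. By the Kurosh subgroup theorem, $\langle a,b\rangle\cong\Z^2$ is conjugate into one of the factors, and we may assume that it lies in that factor. The corresponding component has at least two vertices since $\Z^2$ is not cyclic, and at most two since $f(b)=1$. So it is an edge $\{s,t\}$.

Since $a$ is primitive, $a\notin\langle z_{st}\rangle$. By Lemma~\ref{lem:dihedral}(2), we get $\langle a,b\rangle\subseteq\langle z_{st},c\rangle$ for some $c$. Now the homomorphism $(h_\Lambda-f,\,f)\colon A_\Lambda\to\Z^2$ sends $a$ and $b$ to the standard basis. The images of $z_{st}$ and $c$ therefore generate $\Z^2$, and so form a basis of it. This is impossible, because $z_{st}$ is a proper power.
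\end{proof}

\begin{proof}[Proof of Theorem~A]
If $\Lambda$ had an edge labelled $2$, then either both of its endpoints would have valence at least $2$, or one of them would have valence $1$. Corollaries~\ref{cor:inner} and~\ref{cor:leaf} exclude both possibilities, so all labels of $\Lambda$ are at least $3$.
\end{proof}

\end{document}
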